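\documentclass[journal]{IEEEtran}

\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\code}{\mathcal{C}_{q,c,d}^{(n)}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\dmin}{d_{min}}

\begin{document}

\title{A Short Proof of the Minimum Distance Theorem for Regular LDPC Codes over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Yang, Honold, Chen, Zhang, and Qiu on the minimum distance of regular low-density parity-check (LDPC) codes over finite fields. It rests on one identity: the slope of the growth rate of the average weight distribution has the sign of a difference of two geometric sums, of which the first increases and the second decreases. No second derivative of the growth rate and no counting of polynomial roots is needed. The same authors' full description of the shape of the growth rate is recovered by a brief additional argument.
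\end{abstract}

\section{Introduction}\label{sec:Intro}

\IEEEPARstart{T}{he} minimum distance of a random low-density parity-check (LDPC) code is usually bounded by adding up the expected numbers of its low-weight codewords. For a $(c,d)$-regular code of length $n$ over $\F$, the expected number at weight $xn$ is governed by an exponent $\omega_{q,c,d}(x)$, called the growth rate. This exponent is defined through an infimum, and the main difficulty is to find out where it is negative.

Gallager \cite[Appendix~A]{Gallager} settled that question for binary codes, whose weight distributions were studied further in \cite{Litsyn,Burshtein}. Bennatan and Burshtein \cite{Bennatan} treated finite fields, and Como and Fagnani \cite{Como} treated abelian groups. Yang, Honold, Chen, Zhang, and Qiu \cite[Theorem~5.6]{Yang} then determined the shape of $\omega_{q,c,d}$ for every $q$. For $d\ge c\ge3$ it has exactly one zero $x_0$ in $(0,1-1/q]$. Their main result \cite[Theorem~6.2]{Yang} bounds the probability that the minimum distance lies between a constant $l_0$ and $\alpha n$; for $\alpha<x_0$ this probability is $O(n^{-\ceil{(c-2)l_0/2}})$. Recent papers such as \cite{Lyu,Zhu} quote these results. Even in the range $x<1-1/q$, the proof passes through the second derivative of $\omega_{q,c,d}$ and two applications of Descartes' rule of signs. It also uses an induction for constant weights and a separate estimate of $\omega_{q,c,d}$ near zero. Another route to the uniqueness of $x_0$ is provided by Mosheiff, Resch, Ron-Zewi, Silas, and Wootters \cite[Section~5]{Mosheiff}, who show that the ratio of a closely related exponent to the entropy function is increasing.

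Here we prove the minimum distance theorem more directly, and with a slightly smaller error term. The new step is the identity \eqref{eq:Key}. It shows that on $(0,1-1/q)$ the slope of $\omega_{q,c,d}$ has the sign of
\[
(1+z^{-1}+\cdots+z^{-(d-2)})-(1+u+\cdots+u^{c-2}),
\]
where $z$ and $u$ are positive decreasing functions of $x$. The slope therefore changes sign only once, for all $q$ and for both parities of $d$. The other ingredients are standard. We credit them where they occur and prove them in full, so no result of \cite{Yang} is assumed.

Section~\ref{sec:Notation} fixes notation. Section~\ref{sec:Codes} defines the ensemble and gives two bounds on its average weight distribution. Section~\ref{sec:Monotone} contains the identity. Section~\ref{sec:Shape} recovers the rest of the shape theorem of \cite{Yang}. The minimum distance theorem is proved in Section~\ref{sec:Distance}, without using Section~\ref{sec:Shape} or Appendix~\ref{app:Shape}, and Section~\ref{sec:Conclusion} sums up.

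\section{Notations and Conventions}\label{sec:Notation}

\begin{itemize}
\item Throughout, $q$ is a prime power, and $c\ge1$ and $d\ge3$ are integers. The length $n$ is such that $N\eqdef cn/d$ is an integer.
\item We write $w(\mathbf v)$ for the Hamming weight of a vector and $\dmin(C)$ for the least weight of a nonzero word of a linear code $C$, with $\dmin(\{\mathbf 0\})=\infty$.
\item The entropy function is
\[
H_q(x)\eqdef x\ln(q-1)-x\ln x-(1-x)\ln(1-x).
\]
\item The coefficient of $y^m$ in a polynomial $p$ is $\coef(p,y^m)$.
\item Constants implied by $O(\cdot)$ and $\Theta(\cdot)$ may depend on the fixed parameters, but not on $n$.
\end{itemize}

\section{Regular LDPC Codes over Finite Fields}\label{sec:Codes}

We use the ensemble of \cite{Bennatan,Yang}.

\begin{definition}
Let $T:\F^n\to\F^{cn}$ be the random linear map that repeats every symbol $c$ times, permutes the resulting $cn$ symbols uniformly at random, and multiplies them by independent uniform elements of $\F^\times$. Divide the $cn$ positions into $N$ consecutive blocks of length $d$. The \emph{random $(c,d)$-regular LDPC code} $\code$ consists of all $\mathbf v$ such that every block of $T\mathbf v$ sums to zero. Its number of words of weight $l$ is denoted by $A(l)$.
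\end{definition}

If $w(\mathbf v)=l$, then $T\mathbf v$ is uniformly distributed over the vectors of weight $cl$. Let $g(y)$ be the sum of $y^{w(\mathbf b)}$ over all $\mathbf b\in\F^d$ with $b_1+\cdots+b_d=0$. Averaging over the additive characters $\chi$ of $\F$ gives
\begin{align}
g(y)&=\frac1q\sum_{\chi}\Bigl[1+y\sum_{b\ne0}\chi(b)\Bigr]^d\notag\\
&=\frac1q\left\{[1+(q-1)y]^d+(q-1)(1-y)^d\right\}.\label{eq:g}
\end{align}
The growth rate $\omega=\omega_{q,c,d}$ is
\begin{equation}\label{eq:Omega}
\omega(x)\eqdef c\,\psi(x)-(c-1)H_q(x),
\end{equation}
where
\[
\psi(x)\eqdef\inf_{t\in\mathbb R}\,[G(t)-xt],\qquad G(t)\eqdef\frac1d\ln g(\e^t).
\]

\begin{remark}
In \cite{Yang} the growth rate is written as
\[
H_q(x)+\inf_{0<\hat x<1}\left\{cD(x\|\hat x)+\frac cd\ln\frac{1+(q-1)\hat z^d}{q}\right\},
\]
where $D$ is the binary divergence and $\hat z=1-q\hat x/(q-1)$. Substitute $1-\hat x=1/[1+(q-1)\e^t]$. The two terms in braces become $c[-H_q(x)-xt-\ln(1-\hat x)]$ and $c[G(t)+\ln(1-\hat x)]$, so the two definitions agree.
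\end{remark}

Our first bound will be used for weights proportional to $n$.

\begin{theorem}[cf. \cite{Gallager,Bennatan,Yang}]\label{th:Large}
Uniformly in $0<l<n$,
\[
E[A(l)]=O\bigl(\e^{n\omega(l/n)}\bigr).
\]
\end{theorem}

\begin{IEEEproof}
Put $x=l/n$. By the uniformity of $T\mathbf v$,
\begin{equation}\label{eq:Exact}
E[A(l)]=\frac{\binom nl(q-1)^l}{\binom{cn}{cl}(q-1)^{cl}}\,\coef(g^N,y^{cl}).
\end{equation}
The coefficient is at most $\inf_{y>0}g(y)^N/y^{cl}=\e^{cn\psi(x)}$. By Stirling's formula, the numerator of the fraction is within an absolute constant factor of $\e^{nH_q(x)}/\sqrt{nx(1-x)}$, and the same holds for the denominator with $cn$ in place of $n$. Hence the fraction is $O(\e^{-(c-1)nH_q(x)})$.
\end{IEEEproof}

The second bound handles all small weights together. It comes from counting the checks that a codeword can touch, as in \cite{Miller,Bennatan}. Put
\[
s(l)\eqdef\ceil{(c-2)l/2},\qquad K\eqdef \e q(\e d)^c.
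\]

\begin{theorem}\label{th:Small}
For $1\le l\le 2n/d$,
\[
E[A(l)]\le K^l(l/n)^{s(l)}.
\]
Moreover, $E[A(l)]=0$ whenever $q=2$ and $cl$ is odd.
\end{theorem}

\begin{IEEEproof}
Let $w(\mathbf v)=l$, $m=cl$, and $r=\floor{m/2}\le N$. A block with sum zero cannot have exactly one nonzero symbol. So if $\mathbf v$ is a codeword, then $r\ge1$ and the support of $T\mathbf v$ lies in some $r$ blocks. This support is a uniformly random set of $m$ positions, so the event has probability at most
\[
\binom Nr\Bigl(\frac rN\Bigr)^m\le \e^r\Bigl(\frac rN\Bigr)^{m-r}\le(\e d)^m\Bigl(\frac ln\Bigr)^{m-r},
\]
where we used $\binom Nr\le(\e N/r)^r$ and $r/N\le dl/n$. There are at most $(\e qn/l)^l$ choices of $\mathbf v$, and $m-r-l=s(l)$. This proves the bound. The last assertion follows from \eqref{eq:Exact}, because $g$ is an even polynomial when $q=2$.
\end{IEEEproof}

\begin{remark}
Fix $l$ with $m=cl\ge2$, and let $m$ be even if $q=2$. Any $r$ blocks can be filled with zero-sum words of weight two, one of them having weight three instead if $m$ is odd. The coefficient in \eqref{eq:Exact} is thus at least $\binom Nr$. Hence $E[A(l)]=\Theta(n^{-s(l)})$, as found in \cite[Theorem~3.11]{Yang}.
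\end{remark}

\section{Monotonicity of the Function $\omega_{q,c,d}(x)$}\label{sec:Monotone}

Let $x_1\eqdef(\deg g)/d$. By \eqref{eq:g}, $x_1=1-1/d$ if $q=2$ and $d$ is odd, and $x_1=1$ otherwise. Define
\begin{equation}\label{eq:Phi}
\phi(z)\eqdef\frac{1+(q-1)z}{1-z}=1+\frac{qz}{1-z}.
\end{equation}
We begin with the slope of $\omega$. Formula \eqref{eq:Slope} appears in \cite[Lemma~5.2]{Yang}, and for $q=2$ the variable $z$ goes back to \cite{Gallager}. A direct derivation is given in Appendix~\ref{app:Slope}.

\begin{lemma}\label{le:Slope}
The function $\omega$ is continuous on $[0,x_1]$ and smooth on $(0,x_1)$, with $\omega(0)=0$ and $\omega(1-1/q)=(1-c/d)\ln q$. There is a smooth bijection $z=z(x)$ from $(0,x_1)$ onto $(-1/(q-1),1)$ such that $z'(x)<0$, $z(1-1/q)=0$, and
\begin{equation}\label{eq:Slope}
\omega'(x)=\ln\phi(z)-(c-1)\ln\phi(z^{d-1}).
\end{equation}
\end{lemma}

The sign of \eqref{eq:Slope} can be read off without differentiating again.

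\begin{theorem}\label{th:Monotone}
If $c\ge3$, there is $x_3\in(0,1-1/q)$ such that $\omega'<0$ on $(0,x_3)$ and $\omega'>0$ on $(x_3,1-1/q)$. If $c\le2$, then $\omega'>0$ on $(0,1-1/q)$.
\end{theorem}

\begin{IEEEproof}
As $x$ increases from $0$ to $1-1/q$, the variable $z$ decreases from $1$ to $0$, and $u\eqdef\phi(z^{d-1})$ decreases from $\infty$ to $1$. By \eqref{eq:Slope}, $\omega'(x)$ has the sign of $\phi(z)-u^{c-1}$. By \eqref{eq:Phi},
\[
\frac{\phi(z)-1}{u-1}=\frac{z(1-z^{d-1})}{z^{d-1}(1-z)}=\sum_{j=0}^{d-2}z^{-j}.
\]
Subtracting $(u^{c-1}-1)/(u-1)$ gives
\begin{equation}\label{eq:Key}
\boxed{\;\frac{\phi(z)-u^{c-1}}{u-1}=\sum_{j=0}^{d-2}z^{-j}-\sum_{j=0}^{c-2}u^j.\;}
\end{equation}
The first sum increases strictly from $d-1$ to $\infty$. If $c\ge3$, the second decreases from $\infty$ to $c-1$, so the difference increases strictly from $-\infty$ to $\infty$. If $c\le2$, the second sum is $0$ or $1$, and the difference is positive.
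\end{IEEEproof}

\begin{remark}
The identity also gives the monotone ratio of \cite[Section~5]{Mosheiff}, which in our notation says that $\psi/H_q$ increases strictly on $(0,1-1/q]$. The first assertion of Theorem~\ref{th:Monotone} holds for every real $c>2$, since $(u^{c-1}-1)/(u-1)$ is then still increasing and unbounded in $u$. Let $0<x<\bar x\le1-1/q$. We have $\omega(\bar x)>0$ for $c=2$ and $\omega(\bar x)\le0$ for $c=d$, so $\omega(\bar x)=0$ for some real $c\in(2,d]$. For this $c$ we get $\omega(x)<0$, that is,
\[
\psi(x)/H_q(x)<1-1/c=\psi(\bar x)/H_q(\bar x).
\]
\end{remark}

\section{Further Properties of the Function $\omega_{q,c,d}(x)$}\label{sec:Shape}

The shape theorem of \cite{Yang} also describes convexity and the range $x>1-1/q$. Neither is needed for the minimum distance, but both follow from one more lemma, proved in Appendix~\ref{app:Shape}.

\begin{lemma}\label{le:Curvature}
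Let $d\ge c$.
\begin{enumerate}
\item If $c=1$ or $c=q=2$, then $\omega''<0$ on $(0,1-1/q]$. Otherwise there is $x_2\in(0,1-1/q)$ such that $\omega''>0$ on $(0,x_2)$ and $\omega''<0$ on $(x_2,1-1/q]$.
\item If $q\ge3$ or $d$ is odd, then $\omega''<0$ on $(1-1/q,x_1)$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{cf. \cite[Theorem~5.6]{Yang}}]\label{th:Shape}
Let $d\ge\max\{c,3\}$, and call the parameters \emph{exceptional} if $c\ge3$, $q=2$, and $d$ is even. The function $\omega$ is continuous on $[0,x_1]$, is smooth on $(0,x_1)$, and has the following properties.
\begin{enumerate}
\item If $q=2$ and $d$ is even, then $\omega(x)=\omega(1-x)$.
\item If $c=1$ or $c=q=2$, it is concave on $(0,x_1)$. Otherwise, for some $x_2\in(0,1-1/q)$, it is convex on $(0,x_2)$ and concave on $(x_2,x_1)$; for exceptional parameters the last interval is replaced by $(x_2,1-x_2)$.
\item Unless the parameters are exceptional, it decreases strictly on $(1-1/q,x_1)$.
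\item If $c\le2$, it increases strictly on $(0,1-1/q)$.
\item If $c\ge3$, it decreases strictly on $(0,x_3)$ and increases strictly on $(x_3,1-1/q)$, where $0<x_3<x_2$. It has exactly one zero $x_0$ in $(0,1-1/q]$, and $x_0>x_3$. It is negative on $(0,x_0)$ and positive on $(x_0,1-1/q)$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Regularity is part of Lemma~\ref{le:Slope}. For $q=2$ and even $d$, \eqref{eq:g} gives $G(t)=t+G(-t)$, hence $\psi(x)=\psi(1-x)$, which proves 1). Together with Lemma~\ref{le:Curvature} this proves 2), with strict concavity. Since $\omega'(1-1/q)=0$ by \eqref{eq:Slope}, strict concavity gives 3). For $c\ge3$ it also gives $\omega'(x_2)>0$, and thus $x_3<x_2$. The remaining claims follow from Theorem~\ref{th:Monotone} and $\omega(0)=0\le\omega(1-1/q)$.
\end{IEEEproof}

\section{Minimum Distance of LDPC Codes}\label{sec:Distance}

The main theorem now follows from Theorems~\ref{th:Large}, \ref{th:Small}, and \ref{th:Monotone}.

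\begin{theorem}[{cf. \cite[Theorem~6.2]{Yang}}]\label{th:Main}
Let $d\ge c\ge3$, $l_0\ge1$, and $\alpha\in(0,1-1/q)$. Put $\Delta=1$ if $q=2$ and $cl_0$ is odd, and $\Delta=0$ otherwise. Then
\begin{multline}\label{eq:Main}
P\bigl\{l_0\le\dmin(\code)\le n\alpha\bigr\}\\
=O\bigl(n^{-\ceil{(c-2)(l_0+\Delta)/2}}\bigr)+O\bigl(n\,\e^{n\omega_{q,c,d}(\alpha)}\bigr).
\end{multline}
\end{theorem}

\begin{IEEEproof}
Put $l_1=l_0+\Delta$ and $\sigma=s(l_1)$. By the union bound and the last assertion of Theorem~\ref{th:Small}, the probability is at most
\[
\sum_{l_1\le l\le n\alpha}E[A(l)].
\]
Fix a positive $\epsilon<\min\{\alpha,\,x_3,\,2/d,\,1/(2K^2)\}$.

For $l_1\le l\le n\epsilon$ we have $s(l)\ge l/2$, $s(l)\ge\sigma$, and $2K^2l/n<1$. So Theorem~\ref{th:Small} gives
\[
E[A(l)]\le2^{-s(l)}\Bigl(\frac{2K^2l}{n}\Bigr)^{s(l)}\le2^{-l/2}\Bigl(\frac{2K^2l}{n}\Bigr)^{\sigma}.
\]
Since $\sum_{l\ge1}l^\sigma2^{-l/2}$ converges, these weights contribute $O(n^{-\sigma})$.

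For $n\epsilon<l\le n\alpha$, Theorem~\ref{th:Monotone} gives $\omega(l/n)\le\max\{\omega(\epsilon),\omega(\alpha)\}$. By Theorem~\ref{th:Large}, these weights contribute
\[
O\bigl(n\e^{n\omega(\epsilon)}\bigr)+O\bigl(n\e^{n\omega(\alpha)}\bigr).
\]
Because $\epsilon<x_3$, we have $\omega(\epsilon)<\omega(0)=0$, so the first of these terms is $O(n^{-\sigma})$.
\end{IEEEproof}

\begin{remark}
The bound in \cite{Yang} is \eqref{eq:Main} with $n^{3/2}$ in place of the factor $n$, so Theorem~\ref{th:Main} contains it. For $\alpha<x_0$ the second term is exponentially small. The version for expurgated ensembles \cite[Theorem~6.4]{Yang} follows too: if an event $B$ of positive probability implies $\dmin\ge l_0$, then $P\{\dmin\le n\alpha\mid B\}$ is at most the left side of \eqref{eq:Main} divided by $P(B)$.
\end{remark}

\section{Conclusion}\label{sec:Conclusion}

Apart from two standard counting bounds, the minimum distance theorem requires only that the growth rate first falls and then rises on $(0,1-1/q)$. Identity \eqref{eq:Key} makes this visible by comparing a geometric sum of length $d-1$ with one of length $c-1$. The finer convexity properties, from which this behavior was deduced in \cite{Yang}, can be treated separately.

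\appendices

\section{Proof of the Lemma in Section~\ref{sec:Monotone}}\label{app:Slope}

The proof is the usual Legendre transform calculation; compare \cite[Lemma~1 and Corollary~1]{Paolini}.

\begin{IEEEproof}[Proof of Lemma~\ref{le:Slope}]
Give each zero-sum vector $\mathbf b\in\F^d$ a probability proportional to $\e^{tw(\mathbf b)}$. Then $w(\mathbf b)$ has mean $d\cdot G'(t)$ and variance $d\cdot G''(t)$, and its extreme values are $0$ and $\deg g$. Thus $G''>0$, and $G'$ maps $\mathbb R$ onto $(0,x_1)$ with a smooth inverse $t(x)$ satisfying $t'(x)>0$. The infimum defining $\psi(x)$ is attained at $t(x)$, and the chain rule gives $\psi'(x)=-t(x)$.

Write $a=q-1$, $y=\e^{t(x)}$, and $z=(1-y)/(1+ay)$. Then $z$ maps $(0,x_1)$ onto $(-1/a,1)$ with negative derivative. Also $\phi(z)=1/y$, so $\psi'(x)=\ln\phi(z)$. By \eqref{eq:g}, the equation $x=G'(t)$ gives
\begin{align*}
qg(y)\,x&=ay\left[(1+ay)^{d-1}-(1-y)^{d-1}\right],\\
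qg(y)\,(1-x)&=(1+ay)^{d-1}+a(1-y)^{d-1}.
\end{align*}
Dividing one equation by the other, we obtain
\[
H_q'(x)=\ln\frac{a(1-x)}{x}=\ln\phi(z)+\ln\phi(z^{d-1}).
\]
Now \eqref{eq:Slope} follows from \eqref{eq:Omega}. At $y=1$ we have $z=0$, $g(y)=q^{d-1}$, and $x=1-1/q$, so $\omega(1-1/q)=(1-c/d)\ln q$.

Finally, $g(y)\ge\max\{1,y^{\deg g}\}$ shows that $\psi\ge0$ on $[0,x_1]$. As a finite-valued infimum of affine functions, $\psi$ is concave and upper semicontinuous on this interval, hence continuous. Since $g(0)=1$, we have $\psi(0)=0$ and so $\omega(0)=0$.
\end{IEEEproof}

\section{Proof of the Lemma in Section~\ref{sec:Shape}}\label{app:Shape}

Up to a factor $1-z$, the polynomial $\xi$ below is the one studied in \cite[Lemmas~5.4 and 5.5]{Yang}. We use convexity in place of Descartes' rule.

\begin{IEEEproof}[Proof of Lemma~\ref{le:Curvature}]
Write $a=q-1$ and $k=d-1\ge2$. We have $(\ln\phi)'(z)=q/[(1-z)(1+az)]$ and $z'(x)<0$. Differentiating \eqref{eq:Slope} and clearing the positive denominators shows that $-\omega''(x)$ has the sign of
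\begin{multline}\label{eq:Xi}
\xi(z)\eqdef(1-z^k)(1+az^k)\\
-(c-1)kz^{k-1}(1-z)(1+az).
\end{multline}
This is positive if $c=1$ or $z=0$. Assume from now on that $c\ge2$.

1) For $0<z<1$, dividing \eqref{eq:Xi} by $z^{k-1}(1-z)$ gives
\[
h(z)\eqdef\sum_{j=0}^{k-1}\bigl(z^{-j}+az^{j+1}\bigr)-(c-1)k(1+az).
\]
The function $h$ is strictly convex on $(0,\infty)$, with $h(0^+)=\infty$ and $h(1)=-(c-2)kq$. When $c=2$, we also have $h'(1)=(q-2)k(k-1)/2$. If $c=q=2$, then $h(1)=h'(1)=0$, so $h>0$ on $(0,1)$. In every other case $h$ is negative immediately to the left of $1$. By convexity it then has exactly one zero in $(0,1)$, being positive before that zero and negative after it. Since $z$ decreases with $x$, this proves 1).

2) Let $-1/a<z<0$. If $k$ is even, then $z^{k-1}<0$, so $\xi(z)>0$. Otherwise $k\ge3$ is odd and, by hypothesis, $a\ge2$. Put $\tau=-z<1/a\le1/2$. The first product in \eqref{eq:Xi} exceeds $1-a\tau^k>1-\tau^{k-1}>3/4$. Since $c-1\le k$, the subtracted product is at most
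\[
k^2\tau^{k-3}\cdot(1+\tau)\cdot\tau^2(1-2\tau)\le9\cdot\frac32\cdot\frac1{27}=\frac12.
\]
Here we used $k^22^{3-k}\le9$ for $k\ge3$, and the arithmetic--geometric mean inequality for $\tau,\tau,1-2\tau$. Hence $\xi(z)>0$.
\end{IEEEproof}

\end{document}
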